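\documentclass{amsart}
\usepackage{amssymb,amsmath}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{definition}{Definition}
\newtheorem{remark}{Remark}
\numberwithin{equation}{section}
\numberwithin{theorem}{section}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\PP}{\mathbb P}
\newcommand{\EE}{\mathbb E}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\eps}{\varepsilon}
\newcommand{\av}[1]{\langle #1\rangle}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}

\begin{document}

\title[The sync basin of dense rings]{On the size of the sync basin for dense rings of Kuramoto oscillators}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study a ring of $n$ identical Kuramoto oscillators with random initial phases, each coupled to $k$ neighbours on either side. For $k\ge n/(\log n)^\gamma$, $\gamma<1$, we identify the asymptotic law of the final twist. Synchronization ceases to be typical at $k\asymp n/\sqrt{\log n}$. Below this scale the twist is Gaussian with width of order $(n/k)^{1/2}(\log n)^{-1/4}$, so the $\sqrt{n/k}$ law of Wiley, Strogatz and Girvan does not hold uniformly in $k$. When $k/n\to\alpha\in(0,0.3404\ldots)$, the complement of the sync basin has measure $n^{1-2\pi\alpha/\sin(2\pi\alpha)+o(1)}$.
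\end{abstract}

\maketitle

\section{Introduction}

Coupled oscillators, from pacemaker cells to the generators of a power grid, tend to fall into step, and the phase model of Kuramoto \cite{Ku} is the usual setting for studying this tendency. When each oscillator sees only part of the population, the synchronous state may have to share the phase space with other attractors. In 2006, Wiley, Strogatz and Girvan \cite{WSG} asked how large its share is, and proposed a ring as the test case.

Their model is
\begin{equation}\label{ring}
\dot\theta_j=\frac1d\sum_{l=j-k}^{j+k}\sin(\theta_l-\theta_j),\qquad t>0,\quad j\in\ZZ/n\ZZ,\qquad d:=2k+1\le n.
\end{equation}
The factor $1/d$ only fixes the unit of time. They showed that uniformly twisted waves become stable when $k/n$ drops below about $0.34$. From simulations they extracted two laws, which they left unexplained: the number of twists in the final state is Gaussian, and its standard deviation grows linearly with $\sqrt{n/k}$.

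Later work on these laws has concentrated on $k=1$; see \cite{DTJ,ZS,GDFZ}, and \cite{Gr} for a proof of the Gaussian law for modified couplings that conserve the winding number. Denser rings are listed in \cite{GDFZ} as a problem for future work. At the other extreme, almost every solution synchronizes if $k/n$ is at least $3/8$ \cite{KST}, or slightly less \cite{LZ}. Those results work by excluding all other attractors, so they give no information once twisted waves are stable. This article determines the size of the sync basin for dense rings in that multistable regime.

We first fix some notation. Let $\Theta=(\theta_j)$ and
$$
L:=n/k,\qquad T:=\log n,\qquad h:=\log T,\qquad x_j:=2\pi j/n .
$$
We write $l\sim j$ for $j-k\le l\le j+k$. For $u\in\mathbb C^n$ we set
$$
\|u\|:=\max_j|u_j|,\qquad \av u:=\frac1n\sum_ju_j,\qquad (Au)_j:=\frac1d\sum_{l\sim j}u_l .
$$
Functions of vectors are taken componentwise. Under $\PP$, the initial phases are independent and uniform on the circle.

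\begin{definition}
A \emph{$q$-twisted state} is an equilibrium $\theta_j=qx_j+\mathrm{const}$. For $-n/2<q\le n/2$, let $v_{n,k}(q)$ be the probability that the solution of \eqref{ring} converges to a $q$-twisted state, and put $v_{n,k}(q)=0$ for the other integers $q$. The \emph{size of the sync basin} is $v_{n,k}(0)$.
\end{definition}

\begin{definition}
An equilibrium is \emph{unstable} if its Jacobian has a positive eigenvalue. A solution \emph{selects $q$} if it converges either to a $q$-twisted state or to an unstable equilibrium.
\end{definition}

\begin{remark}
The second alternative has probability zero, by Lemma~\ref{gradient} in the appendix. So $v_{n,k}(q)$ is also the probability of selecting $q$, for $-n/2<q\le n/2$.
\end{remark}

\begin{definition}
Let $(g_p)_{p\in\ZZ}$ be independent standard complex Gaussians. For $\lambda>0$, let $W_\lambda$ be the winding number about the origin of the loop
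$$
\Gamma_\lambda(x):=\sum_{p\in\ZZ}g_p\,e^{-p^2/\lambda^2}e^{\ii px},\qquad 0\le x\le2\pi,
$$
which almost surely does not vanish.
\end{definition}

Our first theorem gives the law of the final twist.

\begin{theorem}\label{thm1}
Fix $\gamma<1$, and let $k=k_n$ satisfy
\begin{equation}\label{range}
\frac n{(\log n)^\gamma}\le k\le\frac{n-1}2 .
\end{equation}
Then
$$
\lim_{n\to\infty}\sum_{q\in\ZZ}\big|v_{n,k}(q)-\PP(W_\lambda=q)\big|=0,
\qquad\text{where }\ \lambda=\frac{\sqrt3\,n}{\pi k\sqrt{\log n}} .
$$
\end{theorem}

The relevant parameter is therefore $k\sqrt{\log n}/n$, and there are three regimes.

\begin{theorem}\label{thm2}
Assume \eqref{range}, and suppose that $k\sqrt{\log n}/n\to c_*\in[0,\infty]$.
\begin{enumerate}
\item[(a)] If $c_*=\infty$, then $v_{n,k}(0)\to1$.
\item[(b)] If $0<c_*<\infty$, then $v_{n,k}(q)\to\PP(W_{\sqrt3/(\pi c_*)}=q)\in(0,1)$ for every $q$.
\item[(c)] If $c_*=0$, then $v_{n,k}(0)\to0$, and for every $y\in\mathbb R$,
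$$
\sum_{q\le y\sigma}v_{n,k}(q)\to\frac1{\sqrt{2\pi}}\int_{-\infty}^ye^{-s^2/2}\,ds,
\qquad
\sigma^2:=\frac{\sqrt3\,\zeta(3/2)}{8\pi^{3/2}}\cdot\frac n{k\sqrt{\log n}} .
$$
\end{enumerate}
\end{theorem}

\begin{remark}
Part (c) proves the Gaussian law of \cite{WSG} in its range. Parts (a) and (c) refute their second law as a statement uniform in $k$: at fixed $n/k$ the distribution collapses to $q=0$, and in (c) its width is $\sigma\approx0.319\,(\log n)^{-1/4}\sqrt{n/k}$. The logarithm is hard to see numerically. For $n=80$ the prefactor is $0.22$, close to the slope of about $0.2$ found in \cite{WSG}.
\end{remark}

A continuum approximation of \eqref{ring} can be justified only for a limited time. When that time runs out, some oscillators are still far from the phases of their neighbours, and we know nothing about their later motion. To reach $t=\infty$ we use the idea behind the sector trapping lemma of Hsia, Jung and Kwon \cite{HJK}; see \cite{HKR} for an earlier first-order version. They follow the diameter of a fixed majority of the oscillators, treat all the others as a bounded force, and deal with those others only after the majority is known to be confined forever. Their network is all-to-all and the majority lies in one sector. On the ring, we let the sector depend on the site by centering it on a reference solution $\Psi(t)$. Write
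$$
(\mathcal L_tw)_j:=\frac1d\sum_{l\sim j}\cos\big(\psi_l(t)-\psi_j(t)\big)(w_l-w_j).
$$

\begin{lemma}\label{trap}
Let $0<\nu\le1$. Let $\Psi$ be a solution of \eqref{ring} that converges to a $q$-twisted state, and assume that
\begin{equation}\label{coercive}
\frac1d\sum_{l\sim j}\cos(\psi_l-\psi_j)\ge\frac13,\qquad
\av{w\,\mathcal L_tw}\le-\nu\av{w^2}
\end{equation}
for all $t\ge0$, all $j$, and all real $w$ with $\av w=0$. Then every solution $\Theta$ with
\begin{equation}\label{close}
\av{|e^{\ii\Theta(0)}-e^{\ii\Psi(0)}|^2}\le10^{-10}\nu^6L^{-4}
\end{equation}
selects $q$.
\end{lemma}

The proof of Theorem~\ref{thm1} follows the solution through three stages. The local order parameter starts at size about $k^{-1/2}$ and grows according to a linear equation for a time close to $\log n$ (Lemma~\ref{linear}). During that time it is smoothed over $k\sqrt{\log n}$ sites and takes the shape of $\Gamma_\lambda$. It then saturates with almost no change of phase (Lemma~\ref{saturate}). Finally, Lemma~\ref{trap} fixes the twist for all later times.

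Two further ingredients are borrowed. We describe the second stage by the M\"obius representation of \cite{WS,MMS}, which leads to the equation of Ott and Antonsen \cite{OA}. The picture of a winding number frozen in by an instability is that of the Kibble--Zurek mechanism \cite{Zu}. For scalar spins with Kac interactions, a Gaussian pattern on a logarithmically enlarged scale was established in \cite{DOPT}.

At fixed density we can find the rate in Theorem~\ref{thm2}(a). Let
$$
\mu(\alpha):=\frac{\sin2\pi\alpha}{2\pi\alpha},
$$
and let $\alpha_c=0.3404\ldots$ be the least positive root of $1+\mu(2\alpha)=2\mu(\alpha)$. This is the stability threshold found in \cite{WSG}.

\begin{theorem}\label{thm3}
If $k/n\to\alpha\in(0,\alpha_c)$, then
$$
1-v_{n,k}(0)=n^{1-1/\mu(\alpha)+o(1)}
\qquad\text{and}\qquad
v_{n,k}(\pm1)=n^{1-1/\mu(\alpha)+o(1)} .
$$
\end{theorem}

This answers the question of \cite{WSG}, with the exact exponent, at every fixed density below their threshold. We know of no earlier rigorous asymptotics for the sync basin of a multistable dense ring.

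We prove nothing for rings sparser than \eqref{range}, and in particular nothing for fixed $k$. When $n/k$ reaches the order of $\log n$, the loop $\Gamma_\lambda$ passes so close to the origin that its phase turns appreciably within one interaction range, and Lemma~\ref{saturate} no longer applies.

\section{The law of the final twist}

From now on \eqref{range} holds, with $\gamma\ge1/2$ without loss of generality, and $n$ is large. In particular $2<L\le T$. The constants $c,C>0$ may depend on $\gamma$, and in Section~3 on $\alpha$.

The vector $(e^{\ii px_j})_j$ is an eigenvector of $A$ with eigenvalue
$$
\mu_p=\frac1d\sum_{|l|\le k}\cos\frac{l\xi_p}k=\frac{\sin(\pi pd/n)}{d\sin(\pi p/n)},\qquad \xi_p:=\frac{2\pi p}L ,
$$
where $\mu_0=1$. For $0<|p|\le n/2$ we have
\begin{equation}\label{symbol}
|\mu_p|\le\frac\pi{2|\xi_p|},\qquad
1-\mu_p\ge c\min\{\xi_p^2,1\},\qquad
1-\mu_p=\frac{\xi_p^2}6+O\Big(\frac{\xi_p^2}k+\xi_p^4\Big).
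\end{equation}
The first bound follows from $|\sin(\pi p/n)|\ge2|p|/n$. It implies the second when $|\xi_p|>\pi$, and otherwise we use $1-\cos y\ge2y^2/\pi^2$ for $|y|\le\pi$. The third is Taylor's formula.

We begin with the last of the three stages.

\begin{proof}[Proof of Lemma~\ref{trap}]
{\sc Step 1.} Put $\eps=\nu^2/(1000L)$, so that the right side of \eqref{close} is $\eps^3/(10L)$. Let $G$ be the set of sites where $\theta_j(0)$ and $\psi_j(0)$ are within $\eps$ on the circle. By Markov's inequality, at most $\eps k$ sites lie outside $G$. For $j\in G$ let $u_j=\theta_j-\psi_j$, lifted so that $|u_j(0)|\le\eps$. Then
$$
\dot u_j=\frac1d\sum_{l\sim j,\ l\in G}\big(\sin(\psi_l-\psi_j+u_l-u_j)-\sin(\psi_l-\psi_j)\big)+f_j,\qquad|f_j|\le\eps,
$$
whatever the oscillators outside $G$ do. The summand is antisymmetric in $j,l$, so the mean $\bar u$ of $u$ over $G$ satisfies $|\dot{\bar u}|\le\eps$.

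Let $w=u-\bar u$ on $G$ and $w=0$ elsewhere. Then $\av w=0$ and $\|w(0)\|\le2\eps$. As long as $\|w\|\le\sqrt\eps$, Taylor's formula gives
\begin{equation}\label{weq}
|\dot w_j-(\mathcal L_tw)_j|\le3\eps+2\|w\|^2\le5\eps\qquad(j\in G).
\end{equation}
Set $V^2=d^{-1}\sum_jw_j^2$. By \eqref{coercive} and \eqref{weq},
$$
\tfrac12\tfrac{d}{dt}V^2\le-\nu V^2+5\eps\sqrt L\,V,
$$
and hence $V\le5\eps\sqrt L/\nu$. Since $d^{-1}\sum_{l\sim j}|w_l|\le V$, the first condition in \eqref{coercive} gives $\frac d{dt}|w_j|\le-\frac13|w_j|+V+5\eps$ when $w_j\ne0$. Therefore
$$
\|w\|\le30\,\eps\sqrt L/\nu<\sqrt\eps .
$$
By continuity, $\|w(t)\|\le\sqrt\eps$ for all $t\ge0$.

{\sc Step 2.} By Lemma~\ref{gradient}, $\Theta$ converges to an equilibrium $\Theta^\infty$. So $\bar u$ converges, and $\chi=\lim(\Psi+\bar u)$ is a $q$-twisted state. Let $H=Ae^{\ii\Theta^\infty}$. By Step 1,
$$
\|H-\mu_qe^{\ii\chi}\|\le\sqrt\eps+\eps\le2\sqrt\eps,
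$$
and $\mu_q\ge1/3$ by \eqref{coercive}. The equilibrium equation $\im(H_je^{-\ii\theta_j^\infty})=0$ gives $e^{\ii\theta_j^\infty}=\pm H_j/|H_j|$ at every site. The Jacobian is symmetric, with diagonal entries $1/d-\re(H_je^{-\ii\theta^\infty_j})$. If the minus sign occurs at some site, then $\Theta^\infty$ is unstable.

Otherwise we can lift the phases so that $\|\Theta^\infty-\chi\|\le\arcsin(6\sqrt\eps)\le10\sqrt\eps$. Now let $w=\Theta^\infty-\chi-\av{\Theta^\infty-\chi}$. Subtracting the two equilibrium equations gives
$$
|(\mathcal L_\infty w)_j|\le\frac1{2d}\sum_{l\sim j}(w_l-w_j)^2\le10\sqrt\eps\,\big(|w_j|+(A|w|)_j\big).
$$
Thus $\nu\av{w^2}\le20\sqrt\eps\,\av{w^2}$. Since $20\sqrt\eps<\nu$, we get $w=0$.
\end{proof}

Slowly varying phases provide reference solutions.

\begin{lemma}\label{reference}
Let $\phi:\ZZ\to\mathbb R$ satisfy $\phi_{j+n}=\phi_j+2\pi q$, and $|\phi_l-\phi_j|\le1$ for $l\sim j$. Then the solution with $\Psi(0)=\phi$ satisfies the assumptions of Lemma~\ref{trap} with $\nu=cL^{-2}$.
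\end{lemma}

\begin{proof}
Fix $1\le s\le k$. As long as all neighbouring phases differ by less than $\pi/2$, the periodic sequence $y_j=\psi_{j+s}-\psi_j$ satisfies $\dot y_j=\sum_{l\sim j}c_{jl}(y_l-y_j)$ with $c_{jl}>0$, by the mean value theorem. So $\|y\|$ does not increase, and $|\psi_l-\psi_j|\le1$ for $l\sim j$ at all times. At the limiting equilibrium, the same equation with $s=1$ and the maximum principle show that $y$ is constant. Hence the limit is $q$-twisted. Finally, $\cos1>1/2$ gives $-\av{w\mathcal L_tw}\ge\frac12\av{w(I-A)w}$, and \eqref{coercive} follows from \eqref{symbol}.
\end{proof}

We turn to the earlier stages. Put $z=e^{\ii\Theta}$, $z^0=z(0)$ and $H=Az$. Then \eqref{ring} reads
\begin{equation}\label{zeq}
\dot z_j=\tfrac12\big(H_j-\overline{H_j}z_j^2\big).
\end{equation}
Regard $H_j(t)$ as given, and let $M_j=M_j(t,\cdot)$ be the flow of the Riccati equation \eqref{zeq} from time $0$. It is a M\"obius automorphism of the closed unit disc \cite{MMS}, and $z_j=M_j(z_j^0)$. Define
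$$
a_j(t):=M_j(t,0),\qquad S(t):=\int_0^t\|H(s)\|\,ds .
$$
Then $a_j$ is the mean of $M_j$ over the unit circle, $|a_j|<1$, and
\begin{equation}\label{aeq}
\dot a=\tfrac12\big(H-\overline Ha^2\big),\qquad a(0)=0 .
\end{equation}
The derivative of $M_j$ in the disc variable is $\exp(-\int_0^t\overline{H_j}M_j\,ds)$. If $\widetilde M$ is the flow driven by another function $\widetilde H$, Gronwall's inequality applies to $M_j-\widetilde M$. On the closed disc we obtain
\begin{equation}\label{mob}
|M_j'-1|\le Se^S,\qquad|M_j-\widetilde M|\le e^S\int_0^t|H_j-\widetilde H|\,ds .
\end{equation}

Let $m=\lfloor\sqrt n\rfloor$, and call a set of at most $m$ consecutive sites a \emph{block}.

\begin{definition}\label{mixed}
The initial data are \emph{well mixed} if $\|Az^0\|\le T^2n^{-1/2}$ and
$$
\Big|\#\{j\in J:z_j^0\in I\}-\frac{|I|}{2\pi}\#J\Big|\le T\sqrt m
$$
for every block $J$ and every arc $I$ of the unit circle.
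\end{definition}

By Lemma~\ref{random}, this fails with probability at most $e^{-cT^2}$. For well mixed data and a smooth function $F$ of mean zero on the circle, integration by parts gives
\begin{equation}\label{koksma}
\Big|\sum_{j\in J}F(z_j^0)\Big|\le T\sqrt m\;\mathrm{TV}(F),
\end{equation}
where $\mathrm{TV}$ is the total variation. This lets us close equation \eqref{aeq}.

\begin{lemma}\label{closure}
For well mixed data and $t\le3T$,
\begin{equation}\label{cl1}
\|H-Aa-Az^0\|\le CT^3e^S\big(n^{-3/4}+n^{-1/4}S\big).
\end{equation}
If moreover $S(t)\le h^2$, then
\begin{equation}\label{cl2}
\|H-Aa\|\le n^{-1/5},\qquad\av{|z-a|^2}\le\av{1-|a|^2}+n^{-1/5}.
\end{equation}
\end{lemma}

\begin{proof}
Since $\|z-z^0\|\le S$, inequality \eqref{koksma} bounds the sum of $z$ over any block by $2\pi T\sqrt m+mS$. If $j,l$ lie in one block, then $d(H_j-H_l)$ is a difference of two such sums. Using $d\ge n/T$ and \eqref{mob}, we get
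$$
|M_j-M_l|\le\eta:=CT^3e^S\big(n^{-3/4}+n^{-1/2}S\big).
$$
Fix a block $J$ and a site $l\in J$. The function $F(w)=M_l(w)-a_l-w$ has mean zero and $\mathrm{TV}(F)\le2\pi Se^S$. Hence
$$
\Big|\sum_{j\in J}(z_j-a_j-z_j^0)\Big|\le2\pi Se^ST\sqrt m+2m\eta .
$$
Splitting each neighbourhood into at most $2d/m$ blocks proves \eqref{cl1}. The first bound in \eqref{cl2} follows, because $e^{h^2}=n^{o(1)}$.

For the second, use $|z-a|^2=1-|a|^2-2\re(\bar a(z-a))$. The function $M_l-a_l$ has mean zero and total variation $2\pi$, so
$$
\Big|\sum_{j\in J}\bar a_j(z_j-a_j)\Big|\le2\pi T\sqrt m+4m\eta .
$$
Now sum over a partition of the ring into at most $2n/m$ blocks.
\end{proof}

To describe the first stage, set
$$
B(t):=T^2n^{-1/2}+\max_{s\le t}\|a(s)\|,\qquad b(t):=(e^{tA/2}-I)z^0 .
$$

\begin{lemma}\label{linear}
Suppose that the data are well mixed, $t\le3T$ and $B(t)\le T^{-2}$. Then on $[0,t]$ we have $S\le1$, $\|H\|\le2B$, and
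\begin{equation}\label{lin}
\dot a=\tfrac12A(a+z^0)+f,\qquad\|f\|\le n^{-1/5}B+B^3 .
\end{equation}
In particular $a(t)-b(t)=\int_0^te^{(t-s)A/2}f(s)\,ds$.
\end{lemma}

\begin{proof}
Let $H^*(s)$ be the maximum of $\|H\|$ on $[0,s]$, so that $S\le3TH^*$. While $S\le1$, \eqref{cl1} gives $H^*\le B+CT^4n^{-1/4}(B+H^*)$. Hence $H^*\le2B$ and $S\le6/T$, and by continuity both hold on $[0,t]$. Now $2f=(H-Aa-Az^0)-\overline Ha^2$, and \eqref{cl1} gives \eqref{lin}.
\end{proof}

The next lemma carries a small, slowly varying profile to the final state.

\begin{lemma}\label{saturate}
Suppose that the data are well mixed, $t_1\le2.7\,T$ and $B(t_1)\le T^{-2}$. Suppose also that $a_j(t_1)=r_je^{\ii\phi_j}$ for $j\in\ZZ$, where $r_j\ge T^{-6}$, $\phi_{j+n}=\phi_j+2\pi q$, and
$$
|\log(r_l/r_j)|+|\phi_l-\phi_j|\le\tfrac12h^{-3}\qquad(l\sim j).
$$
Then the solution selects $q$.
\end{lemma}

\begin{proof}
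{\sc Step 1.} Let $t_2=t_1+32h$ and $\delta=h^{-3}$. Since $S(t_1)\le1$ and $\|H\|\le1$, the bounds \eqref{cl2} hold on $[t_1,t_2]$. Continue $r,\phi$ in time, and put $\rho=\log(r/\sqrt{1-r^2})$. By \eqref{aeq},
\begin{equation}\label{polar}
\dot\rho_j=\frac12\re\frac{H_j}{a_j},\qquad\dot\phi_j=\frac{1+r_j^2}2\im\frac{H_j}{a_j}.
\end{equation}
The derivative of $\log r$ with respect to $\rho$ is $1-r^2$. So $\log(r_l/r_j)$ always lies between $0$ and $\rho_l-\rho_j$. Also, since $r(t_1)\le T^{-2}$, neighbouring values of $\rho(t_1)$ differ by at most $\delta$.

Consider the periodic sequences
$$
u=\rho(t)-\rho(t_1)-\tfrac12(t-t_1),\qquad y=\phi(t)-\phi(t_1).
$$
As long as $\|u\|,\|y\|\le\sqrt\delta$, neighbouring values of $\rho$ and of $\phi$ differ by at most $3\sqrt\delta$, and $r_j\ge T^{-6}/2$. By \eqref{cl2},
\begin{equation}\label{ratio}
\frac{H_j}{a_j}=\frac1d\sum_{l\sim j}\frac{r_l}{r_j}e^{\ii(\phi_l-\phi_j)}+o(\delta).
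\end{equation}
We evaluate \eqref{polar} and \eqref{ratio} at every extremal index.
\begin{itemize}
\item Where $u$ is maximal, $r_l/r_j\le e^\delta$, so $\dot u_j\le\delta$.
\item Where $u$ is minimal, $r_l/r_j\ge e^{-\delta}$ and $\cos(\phi_l-\phi_j)\ge1-9\delta/2$, so $\dot u_j\ge-3\delta$.
\item Where $y$ is maximal, $\sin(\phi_l-\phi_j)\le\delta$ and $r_l/r_j\le2$, so $\dot y_j\le3\delta$. Likewise $\dot y_j\ge-3\delta$ where $y$ is minimal.
\end{itemize}
Hence $\|u\|,\|y\|\le96h\delta<\sqrt\delta$, and by continuity this holds up to $t_2$.

{\sc Step 2.} At time $t_2$ we have $\rho_j\ge10h-1$, so $1-r_j^2\le e^{-2\rho_j}\le CT^{-20}$. By \eqref{cl2},
$$
\av{|z(t_2)-e^{\ii\phi(t_2)}|^2}\le CT^{-20}.
$$
Lemma~\ref{reference} applies to $\phi(t_2)$, and the right side of \eqref{close} is then at least $cT^{-16}$. We conclude by applying Lemma~\ref{trap} from time $t_2$.
\end{proof}

Write $\hat z_p=n^{-1/2}\sum_jz_j^0e^{-\ii px_j}$ for the Fourier coefficients of the data.

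\begin{proof}[Proof of Theorem~\ref{thm1}]
{\sc Step 1.} Let the data be well mixed. Put $t_1=T-10h$ and $\beta(t)=T^2n^{-1/2}e^{t/2}$, so that $\beta(t_1)=T^{-3}$. The operator $e^{tA/2}$ has norm $e^{t/2}$ for $\|\cdot\|$, and $\dot b=\frac12e^{tA/2}Az^0$. Hence $\|b\|\le\beta$. While $B\le3\beta$ and $t\le t_1$, Lemma~\ref{linear} gives
$$
\|a-b\|\le3Tn^{-1/5}\beta+27\beta^3\le\beta/2,
$$
and then $B\le5\beta/2$. By continuity,
\begin{equation}\label{step1}
B(t_1)\le3T^{-3},\qquad\|a(t_1)-b(t_1)\|\le CT^{-9}.
\end{equation}

{\sc Step 2.} Since $n^{-1/2}e^{t_1/2}=T^{-5}$,
$$
T^5b_j(t_1)=\sum_{-n/2<p\le n/2}c_p\hat z_pe^{\ii px_j},\qquad c_p:=e^{-t_1(1-\mu_p)/2}-e^{-t_1/2}.
$$
Let $\Lambda=\max\{\lambda,1\}\le T^{\gamma-1/2}$, and note that $p^2/\lambda^2=T\xi_p^2/12$. For $|\xi_p|\le\pi$, \eqref{symbol} gives
$$
\big|e^{-t_1(1-\mu_p)/2}-e^{-p^2/\lambda^2}\big|\le C(h\xi_p^2+T\xi_p^4)e^{-cT\xi_p^2}\le\frac{Ch}T\,e^{-cp^2/\lambda^2}.
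$$
For $|\xi_p|>\pi$ we have $|\mu_p|\le1/2$, so
$$
|c_p|\le t_1|\mu_p|e^{-t_1/4}\le T^5n^{-1/4}/|p|.
$$
The terms $e^{-p^2/\lambda^2}$ with $|\xi_p|>\pi$ sum to at most $n^{-c}$. Altogether,
$$
\sum_{|p|\le T}|c_p-e^{-p^2/\lambda^2}|+\sum_{T<|p|\le n/2}|c_p|+\sum_{|p|>T}e^{-p^2/\lambda^2}\le\frac{C\Lambda h}T .
$$
Couple $(\hat z_p)$ with $(g_p)$ as in Lemma~\ref{random}. Since $\EE|\hat z_p|\le1$ and $\EE|g_p|\le1$, Markov's inequality and \eqref{step1} show that, with probability tending to one,
\begin{equation}\label{step2}
\max_j|T^5a_j(t_1)-\Gamma_\lambda(x_j)|\le\Lambda h^2/T .
\end{equation}

{\sc Step 3.} By Lemma~\ref{loop}, with probability tending to one we also have $|\Gamma_\lambda|\ge h^{-2}\Lambda^{-1/2}$ and $|\Gamma_\lambda'/\Gamma_\lambda|\le h^3\lambda\Lambda$ everywhere. Then \eqref{step2} gives
$$
a_j(t_1)=T^{-5}\Gamma_\lambda(x_j)\big(1+O(h^4T^{-1/4})\big),
$$
and in particular $|a_j(t_1)|\ge T^{-6}$. Over one interaction range, a continuous branch of $\log\Gamma_\lambda$ changes by at most
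$$
\frac{2\pi}L\,h^3\lambda\Lambda\le4h^3T^{\gamma-1}=o(h^{-3}).
$$
So Lemma~\ref{saturate} applies with $q=W_\lambda$, and $|W_\lambda|\le h^3\lambda\Lambda<n/2$. Under our coupling, the solution therefore converges to a $W_\lambda$-twisted state with probability tending to one.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm2}]
In the three cases $\lambda$ tends to $0$, to $\sqrt3/(\pi c_*)$ and to $\infty$. Combine Theorem~\ref{thm1} with Lemma~\ref{winding}, noting that $\sigma^2=\lambda\zeta(3/2)/(8\sqrt\pi)$.
\end{proof}

\section{Rings of fixed density}

Here we prove Theorem~\ref{thm3}. A twist can form only if the constant mode stays small until the modes $\pm1$ saturate, which takes a time close to $T/\mu_1$. We show that this has probability $n^{1+o(1)}e^{-T/\mu_1}$.

Let $k/n\to\alpha\in(0,\alpha_c)$. Then $\mu_p\to\mu(p\alpha)$ for each $p\ne0$. Since $\mu(\alpha)>\mu(\alpha_c)>0.39$, we have $1/\mu_1\le2.6$. Recall that $|\sin py|<p\sin y$ for $p\ge2$ and $0<y<\pi$. Together with \eqref{symbol}, this gives a constant $\mu'\in(0,\mu(\alpha))$ with
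\begin{equation}\label{gap}
|\mu_p|\le\mu'\qquad(2\le|p|\le n/2).
\end{equation}
We have $e^{tA/2}=I+\frac12\int_0^tAe^{sA/2}ds$ and $\|Au\|\le C\av{|u|^2}^{1/2}$. It follows that
\begin{equation}\label{semi}
\|e^{tA/2}u\|\le Ce^{\mu_1t/2}\|u\|\qquad\text{if }\av u=0,
\end{equation}
and the same holds with $\mu'$ in place of $\mu_1$ if the modes $\pm1$ of $u$ also vanish.

Put
$$
u^\perp:=u-\av u,\qquad Z(t):=\av{a(t)+z^0},\qquad\kappa(t):=n^{-1/2}e^{\mu_1t/2}.
$$
For well mixed data, applying these bounds to $b=\frac12\int_0^te^{sA/2}Az^0ds$ gives
\begin{equation}\label{bperp}
\|b^\perp\|\le CT^2\kappa,\qquad
\big\|b^\perp-\kappa(\hat z_1e^{\ii x}+\hat z_{-1}e^{-\ii x})\big\|\le CT^2n^{-1/2}e^{\mu't/2}.
\end{equation}

\begin{lemma}\label{cone}
Suppose that the data are well mixed, $t\le3T$, and $B(t)\le\eta$, where $n^{-1/10}\le\eta\le T^{-2}$. Then at time $t$,
$$
B\le C(|Z|+T^2\kappa),\qquad\|a^\perp-b^\perp\|\le CT\eta^2(|Z|+T^2\kappa),\qquad|\dot Z-\tfrac12Z|\le2\eta^2B .
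$$
\end{lemma}

\begin{proof}
By \eqref{lin}, $\|f\|\le2\eta^2B$ and $\dot Z=\frac12Z+\av f$ on $[0,t]$. This proves the third bound. Let $P=\max_{s\le t}e^{\mu_1(t-s)/2}B(s)$. Solve the equation for $a^\perp$ forward from $0$, using \eqref{semi}, and the equation for $Z$ backward from $t$. For $s\le t$ we get
\begin{align*}
e^{\mu_1(t-s)/2}\|a^\perp(s)-b^\perp(s)\|&\le CT\eta^2P,\\
e^{\mu_1(t-s)/2}|Z(s)|&\le|Z(t)|+CT\eta^2P .
\end{align*}
Now $a=a^\perp+Z-\av{z^0}$ and $|\av{z^0}|\le T^2n^{-1/2}$. With \eqref{bperp}, this yields
$$
P\le|Z(t)|+CT^2\kappa(t)+CT\eta^2P.
$$
The last term can be absorbed on the left, and the first two bounds follow.
\end{proof}

We vary the constant mode by deforming the data. For $w$ in the disc $\mathbb D=\{w\in\mathbb C:|w|\le4n^{-1/2}\}$, let $\Phi_w$ be the diffeomorphism of the torus given by
$$
\theta_j\mapsto\theta_j+\im(we^{-\ii\theta_j}).
$$
Its Jacobian $J_w=\prod_j(1-\re(we^{-\ii\theta_j}))$ satisfies $|\log J_w|\le4|\hat z_0|+C$. For every Borel set $E$,
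\begin{equation}\label{change}
\PP(E)=\EE\Big[\frac1{|\mathbb D|}\int_{\mathbb D}\mathbf 1_E(\Phi_w\Theta)\,J_w(\Theta)\,dw\Big].
\end{equation}
For $w,\tilde w\in\mathbb D$ and $\omega=w-\tilde w$, Taylor's formula gives
\begin{equation}\label{deform}
e^{\ii\Phi_w\Theta}-e^{\ii\Phi_{\tilde w}\Theta}=\tfrac12\big(\omega-\bar\omega e^{2\ii\Theta}\big)+O(n^{-1/2}|\omega|).
\end{equation}

\begin{lemma}\label{difference}
Let $z,\tilde z$ be the solutions with well mixed data $\Phi_w\Theta$ and $\Phi_{\tilde w}\Theta$. If $\|H\|,\|\widetilde H\|\le T^{-4}$ on $[0,t]$, where $t\le3T$, then
$$
\tfrac14e^{t/2}|w-\tilde w|\le\|H(t)-\widetilde H(t)\|\le e^{t/2}|w-\tilde w| .
$$
\end{lemma}

\begin{proof}
Let $y=z-\tilde z$ and $Y=Ay$. By \eqref{zeq},
$$
\dot y=\tfrac12\big(Y-\overline Yz^2\big)-\tfrac12\overline{\widetilde H}(z+\tilde z)y .
$$
By \eqref{koksma}, the sum of $z^2$ over a block is at most $4\pi T\sqrt m+2mS\le CmT^{-3}$ in modulus. On a block, $Y$ varies by at most $2m\|y\|/d$. Hence
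$$
\|Az^2\|\le CT^{-3},\qquad\|A(\overline Yz^2)\|\le CT^{-3}\|y\| .
$$
With \eqref{deform}, this gives
$$
Y(0)=\tfrac12\omega+O(T^{-3}|\omega|),\qquad\|\dot Y-\tfrac12AY\|\le CT^{-3}\|y\|.
$$
While $\|Y(s)\|\le e^{s/2}|\omega|$, the equation for $y$ gives $\|y(s)\|\le Ce^{s/2}|\omega|$. Duhamel's formula then yields $Y(s)=e^{s/2}(\omega/2+O(T^{-2}|\omega|))$. By continuity this holds on all of $[0,t]$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm3}]
By symmetry, $v_{n,k}(-1)=v_{n,k}(1)\le1-v_{n,k}(0)$. So it suffices to bound $1-v_{n,k}(0)$ from above and $v_{n,k}(1)$ from below.

{\sc Step 1.} We prove the upper bound. Define $t_0\le2.6\,T$ by $\kappa(t_0)=T^{-10}$, and let the data be well mixed. Suppose that $B$ first reaches $T^{-5}$ at a time $t_*\le t_0$. At that time $\|a\|=(1+o(1))T^{-5}$ and $|Z|\le T^{-5}$. By Lemma~\ref{cone} and \eqref{bperp}, $\|a^\perp\|\le CT^{-8}$. So $a=\av a(1+O(T^{-3}))$, and the solution selects $0$ by Lemma~\ref{saturate}. If there is no such $t_*$, then $\|H\|\le T^{-4}$ on $[0,t_0]$ by Lemma~\ref{linear}.

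Let $E$ be the set of well mixed data such that $|\hat z_0|\le T^{2/3}$ and $\|H\|\le T^{-4}$ on $[0,t_0]$. By the previous paragraph, Lemma~\ref{random} and Hoeffding's inequality,
$$
1-v_{n,k}(0)\le\PP(E)+e^{-cT^{4/3}} .
$$
For each $\Theta$, Lemma~\ref{difference} shows that $\{w\in\mathbb D:\Phi_w\Theta\in E\}$ has diameter at most $e^{-t_0/2}$. If this set is nonempty, then $|\hat z_0(\Theta)|\le T^{2/3}+4$, and so $J_w(\Theta)\le n^{o(1)}$. By \eqref{change},
$$
\PP(E)\le n^{1+o(1)}e^{-t_0}=n^{1-1/\mu(\alpha)+o(1)} .
$$

{\sc Step 2.} For the lower bound, we first find data whose constant mode is suppressed. Put $\eps=T^{-100}$, and define $t_1\le2.6\,T$ by $\kappa(t_1)=\eps$. Let $F$ be the set of $\Theta$ that satisfy Definition~\ref{mixed} with both bounds halved, and for which
$$
|\hat z_0|\le1,\qquad|\hat z_1-1|\le\eps^2,\qquad|\hat z_{-1}|\le\eps^2 .
$$
By Lemma~\ref{random}, $\PP(F)\ge c\eps^8$. Fix $\Theta\in F$. In each coordinate, $\Phi_w$ maps arcs to arcs and moves points by at most $4n^{-1/2}$. So $\Phi_w\Theta$ is well mixed for all $w\in\mathbb D$. Summing \eqref{koksma} over blocks gives $\av{e^{2\ii\Theta}e^{-\ii px}}=O(n^{-1/5})$ for $|p|\le1$. By \eqref{deform}, applying $\Phi_w$ therefore changes $\hat z_{\pm1}$ by $O(n^{-1/5})$, and the solution starting at $\Phi_w\Theta$ has
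\begin{equation}\label{Zzero}
Z_w(0)=\tfrac12w+n^{-1/2}\big(\hat z_0(\Theta)+o(1)\big).
\end{equation}

Apply Lemma~\ref{cone} with $\eta=T^3\eps$. By continuity, as long as $t\le t_1$ and $|Z_w|\le\eps^{7/4}\kappa$, we have $B\le CT^2\kappa<\eta$. If equality $|Z_w|=\eps^{7/4}\kappa$ holds at such a time, then
\begin{equation}\label{exit}
\frac d{dt}\frac{|Z_w|}\kappa\ge\frac{1-\mu_1}2\,\eps^{7/4}-CT^8\eps^2>0 .
\end{equation}
Suppose that for every $w\in\mathbb D$ there is a first time $\tau(w)\in[0,t_1]$ with $|Z_w|\ge\eps^{7/4}\kappa$. By \eqref{exit}, $\tau$ is continuous. Then $w\mapsto Z_w(\tau(w))$ is continuous and has no zero on $\mathbb D$. On $\partial\mathbb D$, however, \eqref{Zzero} shows that $\tau=0$ and that this map has winding number one, a contradiction. So for some $w_*\in\mathbb D$ we have $|Z_{w_*}|<\eps^{7/4}\kappa$ on $[0,t_1]$.

For $w=w_*$, Lemma~\ref{cone} and \eqref{bperp} give
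$$
\|a(t_1)-\eps e^{\ii x}\|\le\eps^{11/4}+CT^9\eps^3\le2\eps^{11/4},
$$
and $\|H\|\le2\eta$ on $[0,t_1]$. Now let
\begin{equation}\label{smalldisc}
w\in\mathbb D,\qquad|w-w_*|\le\eps^3e^{-t_1/2}.
\end{equation}
By Lemma~\ref{difference} and continuity, the fields $H$ of the two solutions differ by at most $\eps^3e^{(t-t_1)/2}$ on $[0,t_1]$. By \eqref{mob}, the solution starting at $\Phi_w\Theta$ satisfies
\begin{equation}\label{atone}
\|a(t_1)-\eps e^{\ii x}\|\le3\eps^{11/4},\qquad S(t_1)\le1 .
\end{equation}

{\sc Step 3.} We show that these solutions select $1$. Let $r$ solve
$$
\dot r=\tfrac12\mu_1r(1-r^2),\qquad r(t_1)=\eps,
$$
so that $re^{\ii x}$ solves the differential equation in \eqref{aeq} with $H=Aa$. Define $t_2=t_1+O(h)$ by $1-r(t_2)^2=1/T$. The functions $\log(r^2/(1-r^2))$ and $\log(1-r^2)$ have derivatives $\mu_1$ and $-\mu_1r^2$. So on $[t_1,t_2]$,
$$
e^{(t-t_1)/2}\le\big(\sqrt T\,r/\eps\big)^{1/\mu_1},\qquad\int_{t_1}^tr^2\,ds\le h/\mu_1 .
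$$
The bounds \eqref{cl2} hold on this interval. Put $\Delta=a-re^{\ii x}$. While $\|\Delta\|\le r$, we have
$$
\|\dot\Delta\|\le\big(\tfrac12+4r^2\big)\|\Delta\|+n^{-1/5}.
$$
Using \eqref{atone}, Gronwall's inequality and $1\le1/\mu_1\le2.6$, we obtain
$$
\|\Delta\|\le4\eps^{11/4}(r/\eps)^{1/\mu_1}T^{4.5/\mu_1}\le4\eps^{0.15}T^{12}r=4T^{-3}r .
$$
By continuity this holds up to $t_2$. Then \eqref{cl2} gives $\av{|z(t_2)-e^{\ii x}|^2}=O(1/T)$.

Take the constant reference solution $\psi_j=x_j$ in Lemma~\ref{trap}. The first condition in \eqref{coercive} is $\mu_1\ge1/3$, which holds. On vectors of mean zero, $\mathcal L$ has the eigenvalues
$$
\tfrac12(\mu_{p-1}+\mu_{p+1})-\mu_1,\qquad p\not\equiv0\pmod n.
$$
These are at most $-c$, by $\alpha<\alpha_c$ when $p=\pm1$ and by \eqref{gap} otherwise. Since $L$ is bounded, \eqref{close} holds at time $t_2$, and the solution selects $1$.

Finally, $J_w\ge c$ on $F$, and the set \eqref{smalldisc} has area at least $c\eps^6e^{-t_1}$. By \eqref{change},
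$$
v_{n,k}(1)\ge c\,\eps^{14}\,n\,e^{-t_1}=n^{1-1/\mu(\alpha)+o(1)} .
$$
The theorem follows.
\end{proof}

\section{Appendix}

We collect the facts about gradient flows and Gaussian variables used above. The first is standard.

\begin{lemma}\label{gradient}
Every solution of \eqref{ring} converges to an equilibrium. The set of data whose limit is unstable has measure zero.
\end{lemma}

\begin{proof}
System \eqref{ring} is the gradient flow of a real analytic function on a torus, so its trajectories converge \cite{Lo}. By the center-stable manifold theorem \cite[Theorem III.7]{Sh}, each unstable equilibrium has a neighbourhood $U$ such that the points whose forward orbits stay in $U$ lie on a submanifold of positive codimension. Countably many such neighbourhoods cover the unstable equilibria. The set in question lies in the union of the preimages of these submanifolds under the flow at integer times.
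\end{proof}

\begin{lemma}\label{random}
With probability at least $1-e^{-cT^2}$, the data satisfy Definition~\ref{mixed} with both bounds halved. Moreover, the data can be coupled with $(g_p)$ so that
$$
\PP\Big(\sum_{|p|\le T}|\hat z_p-g_p|>n^{-1/9}\Big)\le n^{-1/9}.
$$
\end{lemma}

\begin{proof}
Hoeffding's inequality gives $\PP(|(Az^0)_j|>s)\le4e^{-ds^2/4}$. By the Dvoretzky--Kiefer--Wolfowitz inequality, the discrepancy of a given block exceeds $T\sqrt m/2$ with probability at most $2e^{-T^2/8}$. A union bound proves the first claim.

For the second we use Yurinskii's coupling \cite[Chapter 10, Theorem 10]{Po}. Let $X$ be a sum of independent centered vectors $X_j\in\mathbb R^D$, let $\delta>0$, and put $K=D\delta^{-3}\sum_j\EE|X_j|^3$. The theorem provides a centered Gaussian vector $X'$ with the covariance of $X$ such that
$$
\PP(|X-X'|>3\delta)\le CK\big(1+|\log K|/D\big).
$$
The vector $(\hat z_p)_{|p|\le T}$ has the covariance of $(g_p)_{|p|\le T}$, with $D\le6T$ and $|X_j|^2\le3T/n$. Take $\delta=n^{-1/8}$, so that $K\le CT^{5/2}n^{-1/8}$.
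\end{proof}

\begin{lemma}\label{loop}
For each $\lambda>0$, almost surely $\Gamma_\lambda$ has no zero. If $\lambda\le\sqrt T$ and $\Lambda=\max\{\lambda,1\}$, then with probability $1-o(1)$, uniformly in $\lambda$,
$$
\max|\Gamma_\lambda'|\le h\lambda^{3/2},\qquad\min|\Gamma_\lambda|\ge h^{-2}\Lambda^{-1/2}.
$$
\end{lemma}

\begin{proof}
Summing the coefficients gives
$$
\EE|\Gamma_\lambda(x)|^2\ge c\Lambda,\qquad\EE|\Gamma_\lambda'(x)|^2\le C\lambda^3,\qquad\EE\max|\Gamma_\lambda''|\le C\lambda^3 .
$$
In particular $\PP(|\Gamma_\lambda(x)|\le s)\le Cs^2/\Lambda$. Using a grid of mesh $s/K$, we get for $0<s\le K$ that
\begin{equation}\label{grid}
\PP\big(\max|\Gamma_\lambda'|\le K,\ \min|\Gamma_\lambda|\le s\big)\le CKs/\Lambda .
\end{equation}
Letting $s\to0$ and then $K\to\infty$ proves the first claim.

Next, $\max|\Gamma_\lambda''|\le T\lambda^{3/2}$ except with probability $CT^{-1/4}$. On a grid of mesh $1/T$, we have $|\Gamma_\lambda'|\le(h-1)\lambda^{3/2}$ except with probability $CTe^{-ch^2}$. This gives the bound on $\Gamma_\lambda'$. Now apply \eqref{grid} with $K=h\Lambda^{3/2}$ and $s=h^{-2}\Lambda^{-1/2}$.
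\end{proof}

\begin{lemma}\label{winding}
For each $q$, the probability $\PP(W_\lambda=q)$ is positive and continuous in $\lambda$, and $\PP(W_\lambda=0)\to1$ as $\lambda\to0$. As $\lambda\to\infty$, $W_\lambda/\sqrt\lambda$ converges in distribution to a centered Gaussian of variance $\zeta(3/2)/(8\sqrt\pi)$.
\end{lemma}

\begin{proof}
We have $W_\lambda=q$ whenever $|g_q|e^{-q^2/\lambda^2}>\sum_{p\ne q}|g_p|e^{-p^2/\lambda^2}$. This event has positive probability, and for $q=0$ its probability tends to one as $\lambda\to0$. Continuity holds because $\Gamma_\lambda$ depends continuously on $\lambda$ in the uniform norm and, for each $\lambda$, almost surely has no zero.

For the last claim we use a special case of the results of Buckley and Feldheim \cite{BF}. Let $f$ be the centered, circularly symmetric, stationary complex Gaussian process on $\mathbb R$ with covariance $e^{-y^2/2}$. Let $\Delta(X)$ be the increment of $\arg f$ over $[0,X]$. Then $\Delta(X)$ has mean zero, it obeys the central limit theorem as $X\to\infty$, and
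$$
\frac{\operatorname{Var}\Delta(X)}X\to-\frac12\int_{\mathbb R}\log\big(1-e^{-y^2}\big)\,dy=\frac{\sqrt\pi}2\,\zeta(3/2).
$$
Take $X=\pi\lambda$. With one complex white noise $\mathcal W$ and $c_0=(2/\pi)^{1/4}$, write
$$
f(y)=c_0\int_{\mathbb R}e^{-(y-u)^2}d\mathcal W(u),\qquad
f_X(y)=c_0\int_0^X\sum_{l\in\ZZ}e^{-(y-u+lX)^2}d\mathcal W(u).
$$
By Poisson summation, $x\mapsto f_X(\lambda x/2)$ has the law of a positive multiple of $\Gamma_\lambda$.

On $I=[\log X,X-\log X]$, the process $f-f_X$ and its derivative have variance at most $Ce^{-(\log X)^2}$. By the Sobolev inequality on unit intervals, with probability tending to one we have $\max_I|f-f_X|\le X^{-5}$ and $\max_I|f'|\le X$. The argument for \eqref{grid} then gives $\min_I|f|\ge X^{-3}$ with probability tending to one. So the increments of $\arg f$ and $\arg f_X$ over $I$ differ by $o(1)$ in probability.

On $[0,X]\setminus I$, each increment has expected modulus $O(\log X)$. Indeed,
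$$
\EE|f'/f|\le(\EE|f'|^3)^{1/3}(\EE|f|^{-3/2})^{2/3}\le C,
$$
and the same holds for $f_X$. Hence $(2\pi W_\lambda-\Delta(X))/\sqrt X\to0$ in probability, and the claim follows.
\end{proof}

\end{document}
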